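\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ir}{\int_{\R^n}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{A short entropy proof of the dependence of temporal asymptotics on initial decay
in a degenerate replicator equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The subject of this note is the replicator equation
\[
  u_t=u\Delta u+u\ir|\nabla u|^2
\]
for probability densities on $\R^n$. Lankeit and Winkler constructed global classical solutions and discovered that
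\[
  \E(t):=\int_0^t\ir|\nabla u|^2
\]
grows more rapidly when the initial density decays more rapidly. We give a short proof of their results.
Existence is derived from the Aronson--B\'enilan inequality for $v_s=v\Delta v$.
The growth estimates follow on testing the equation for $\ln u$ with a bump function and with $u$ itself.
They require no decay theory for $v_s=v\Delta v$, and the only tool beyond elementary calculus is Nash's inequality.
The argument applies to every classical solution of unit mass, and it removes the loss of an arbitrarily small
$\eps$ from the known rates for algebraic, exponential and doubly exponential initial decay.

\medskip\noindent
{\bf Key words:} degenerate diffusion; replicator dynamics; relative entropy\\
{\bf Math Subject Classification (2020):} 35B40 (primary), 35K55, 35K65, 91A22 (secondary)
\end{abstract}

\section{Introduction}
Let $n\ge1$. We study the Cauchy problem
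\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t=u\Delta u+u\ir|\nabla u|^2,\qquad & x\in\R^n,\ t>0,\\[1mm]
  u(x,0)=u_0(x), & x\in\R^n,
  \end{array}\right.
\end{equation}
under the standing assumption that
\begin{equation}\label{init}
  u_0\in C^0(\R^n)\cap L^\infty(\R^n)\ \mbox{ is positive with }\ \ir u_0=1 .
\end{equation}
In evolutionary game theory, (\ref{0}) describes replicator dynamics on a continuum of strategies, with the Laplacian
as payoff operator (\cite{KPY}, \cite{KLW}). For the Dirichlet problem in a bounded domain, unit mass separates
decay from blow-up (\cite{KLW}), and the solutions of unit mass constructed there approach a multiple of the torsion
function (\cite{L}).

The problem in the whole space was treated by Lankeit and Winkler in \cite{LW}.
They transform (\ref{0}) into $v_s=v\Delta v$, and they obtain the large time behavior of $u$ from estimates
for the mass of $v$. These estimates rest on comparison with separated solutions and on the decay theory of
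Fila and Winkler (\cite{FW1}, \cite{FW2}), which for rapidly decreasing data involves a Gagliardo--Nirenberg-type
inequality designed for that purpose (see also \cite{FL}).
Our aim is a short and self-contained proof of the three theorems of \cite{LW}, together with the accompanying
proposition and corollaries. Statements 1.1--1.5 below are numbered like their counterparts in the arXiv version of \cite{LW}.

\head{Global existence.}
We work with the solution concept of \cite{LW} and incorporate the mass constraint in it.
\begin{defi}\label{defi}
  A {\em unit-mass solution} of (\ref{0}) is a positive function
  $u\in C^0(\R^n\times[0,\infty))\cap C^{2,1}(\R^n\times(0,\infty))$ for which
  \[
    L(t):=\ir|\nabla u(\cdot,t)|^2
  \]
  is finite and continuous on $(0,\infty)$, (\ref{0}) holds pointwise, and $\ir u(\cdot,t)=1$ for all $t>0$.
\end{defi}
\begin{theo}\label{theo_ex}
  If (\ref{init}) holds, then (\ref{0}) has a unit-mass solution.
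\end{theo}
In \cite{LW}, it is additionally assumed that $u_0$ vanishes at infinity and lies in $L^p(\R^n)$ for some $p\in(0,1)$.

\head{Large time behavior.}
In the remaining statements, $u_0$ satisfies (\ref{init}), $u$ is {\em any} unit-mass solution of (\ref{0}), and
\[
  \E(t):=\int_0^tL(\tau)\,d\tau,\qquad t>0.
\]
In particular, they apply to the solution constructed in \cite{LW}.
The first of them needs no information on the decay of $u_0$.
\begin{prop}\label{prop}
  The function $\E$ is finite, $L$ is nonincreasing on $(0,\infty)$, and
  \[
    L(t)\to0\quad\mbox{and}\quad\frac{\E(t)}{t}\to0\qquad\mbox{as }t\to\infty.
  \]
\end{prop}
Algebraic tails lead to logarithmic growth, with a coefficient which increases with the decay exponent.
\begin{theo}\label{theo_alg}
  Let $\gamma>n$.

  \noindent i) \ If $u_0(x)\ge c_0(1+|x|)^{-\gamma}$ in $\R^n$ with some $c_0>0$, then there is $C>0$ such that
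  \[
    \E(t)\le\frac{\gamma-n}{n+2}\ln t+C\qquad\mbox{for all }t\ge1.
  \]
  ii) \ If $u_0(x)\le C_0(1+|x|)^{-\gamma}$ in $\R^n$ with some $C_0>0$, then there is $C>0$ such that
  \[
    \E(t)\ge\frac{\gamma-n}{n+2}\ln t-C\qquad\mbox{for all }t>0.
  \]
\end{theo}
The lower bound in \cite{LW} has the coefficient $\frac{\gamma-n-\eps}{n+2}$ with $\eps>0$.
It follows from ii) for $t\ge1$, and from $\E\ge0$ for $t<1$ if $\eps\le\gamma-n$.
(For larger $\eps$ that coefficient is negative, and small $t$ have to be excluded because $\E(t)\to0$ as $t\searrow0$.)

Faster decay is measured by means of a function
\begin{equation}\label{ell}
  \ell\in C^0([0,\infty))\ \mbox{ which is nondecreasing, with $\ell(0)=0$ and $\ell>0$ on $(0,\infty)$.}
\end{equation}
Since $\ell(\frac1\xi)\le\ell(1)$ for $\xi\ge1$, the formula
\[
  \calL(t):=\int_1^t\frac{d\xi}{\xi\,\ell^{\frac{n+2}{n}}(\frac1\xi)},\qquad t>1,
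\]
defines an increasing $C^1$ diffeomorphism from $(1,\infty)$ onto $(0,\infty)$.
\begin{theo}\label{theo_rapid}
  Assume (\ref{ell}).

  \noindent i) \ Let $\ell$ be strictly increasing and differentiable on some interval $(0,\xi_1)$, with
  \begin{equation}\label{slow}
    \frac{\xi\ell'(\xi)}{\ell(\xi)}\to0\qquad\mbox{as }\xi\searrow0,
  \end{equation}
  and suppose that for some $q\in(0,1)$,
  \begin{equation}\label{below}
    u_0(x)\ge\big\{\ell^{-1}(|x|^{-n})\big\}^q\qquad\mbox{for all sufficiently large }|x|.
  \end{equation}
  Then there are $C>0$ and $t_0>0$ such that
  \[
    \E(t)\le\ln\big((\calL^{-1})'(Ct)\big)\qquad\mbox{for all }t>t_0.
  \]
  ii) \ Suppose that for some $A>0$,
  \begin{equation}\label{doubling}
    \ell(\xi)\le A\,\ell(\xi^2)\qquad\mbox{for all sufficiently small }\xi>0,
  \end{equation}
  that $u_0\in L^p(\R^n)$ for some $p\in(0,1)$, and that $\ir\ell(u_0)<\infty$.
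  Then there are $C>0$ and $t_0>0$ such that
  \[
    \E(t)\ge\ln\big((\calL^{-1})'(Ct)\big)\qquad\mbox{for all }t>t_0.
  \]
\end{theo}
The hypotheses of \cite[Theorem 1.5]{LW} imply these. For ii), it is assumed there that
$\ell(\xi)\le(1+a\lambda)\ell(\xi^{1+\lambda})$ for some $a>0$ and all small $\xi,\lambda>0$.
Fixing $\lambda$ and iterating $j$ times, where $(1+\lambda)^j\ge2$, yields (\ref{doubling}).
It is also assumed that $\ir\ell(\overline u_0)<\infty$ for a radially nonincreasing majorant $\overline u_0$ of $u_0$,
whence $\ir\ell(u_0)<\infty$. The further conditions imposed in \cite{LW} on $\ell''$, on the size of $\overline u_0$ and on
$\xi\,\ell^{\frac{n+2}{n}}(\frac1\xi)$ will not be needed.

Our last statement contains \cite[Corollaries 1.6 and 1.7]{LW}, where the lower bounds lose an arbitrarily small amount
in the exponents.
\begin{cor}\label{cor}
  Let $\alpha>0$ and $\beta>0$, and let either
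  \begin{align*}
    &\mbox{\rm(a)}\quad V(r):=\alpha r^\beta\ \mbox{ and }\ \Phi(t):=t^{\frac{\beta}{n+2+\beta}},\qquad\mbox{or}\\
    &\mbox{\rm(b)}\quad V(r):=\alpha e^{r^\beta}\ \mbox{ and }\ \Phi(t):=t(\ln t)^{-\frac{n+2}{\beta}}.
  \end{align*}
  i) \ If $u_0(x)\ge c_0e^{-V(|x|)}$ for some $c_0>0$ and all large $|x|$, then
  $\limsup_{t\to\infty}\frac{\E(t)}{\Phi(t)}<\infty$.

  \noindent ii) \ If $u_0(x)\le C_0e^{-V(|x|)}$ in $\R^n$ for some $C_0>0$, then
  $\liminf_{t\to\infty}\frac{\E(t)}{\Phi(t)}>0$.
\end{cor}

\head{Main ideas and related work.}
We estimate $\E$ directly from
\begin{equation}\label{log}
  (\ln u)_t=\Delta u+L(t).
\end{equation}
A bump function of width $R$, used as a test function, bounds $\E$ from above.
Integrating (\ref{log}) in time and testing with the solution at the final time gives
\begin{equation}\label{key}
  \E(t)=\ir u\ln\frac{u}{u_0}+\frac12\frac{d}{dt}\ir|\nabla U|^2,
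  \qquad\mbox{where }U(\cdot,t):=\int_0^tu(\cdot,\tau)\,d\tau.
\end{equation}
This identity bounds $\E$ from below, and it explains the effect found in \cite{LW}.
If the time average of $u$ stays concentrated, then its Dirichlet integral cannot be small, by Nash's inequality.
If it spreads, then $u$ puts mass where $u_0$ is small, and the relative entropy in (\ref{key}) is larger
when the tails of $u_0$ are thinner.

Several ingredients come from earlier work.
The change of variables in our existence proof is that of \cite{LW}. Solvability of $v_s=v\Delta v$ is known
(\cite{W}, \cite{FW1}), and so is the semi-convexity estimate (\ref{AB}), which goes back to Aronson and B\'enilan
(\cite{AB}) and is used in \cite{FW1}; we include proofs of both.
Our upper bound is a quantitative version of a testing argument of Lankeit in bounded domains (\cite[Section 5.1]{L}).
Relative entropy is a classical Lyapunov functional for replicator equations (\cite{B}), and the representation of
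$\ln u$ through the time average of $u$ is the logit formula exploited in \cite{HSV} (see also \cite{S}).
Reference densities whose width is adapted to the time horizon appear in Chizat's analysis of mirror descent
(\cite{C}, following \cite{JLLO}), and the pairing of $\nabla u$ with $\nabla U$ is familiar from Oleinik's uniqueness
argument for the porous medium equation (\cite[Chapter 5]{V}).
What seems to be new is the lower bound for $\E$ drawn from (\ref{key}), along with the use of (\ref{AB}) to obtain
the mass identity, the continuity of the Dirichlet integral and the surjectivity of the time change.

\head{Plan of the paper.}
Sections \ref{sect2} and \ref{sect3} establish Theorem \ref{theo_ex}, quoting only the classical theory of uniformly
parabolic equations. The other sections are independent of them.
In Section \ref{sect4} we prove one upper and one lower bound for $\E$, both valid for all data satisfying (\ref{init}),
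as well as Proposition \ref{prop}. Each bound has one free parameter, and Sections \ref{sect5} and \ref{sect6}
derive all growth rates by choosing it.

Throughout, $B_R:=B_R(0)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the scalar product in $L^2(\R^n)$.
We write $u(t)$ for $u(\cdot,t)$ and $\ln_+y$ for $\max\{\ln y,0\}$.
We fix a nonnegative $\eta\in C_0^\infty(B_1)$ with $\ir\eta=1$ and put $\eta_R(x):=R^{-n}\eta(\frac xR)$.

\section{The auxiliary equation $v_s=v\Delta v$}\label{sect2}
\subsection{Existence and semi-convexity}
For positive $v$, the equation
\begin{equation}\label{0v}
  v_s=v\Delta v
\end{equation}
is equivalent to $z_s=\nabla\cdot(e^z\nabla z)$ for $z=\ln v$. Besides the maximum principle, we use two standard facts
from the non-degenerate theory (\cite[Chapter V]{LSU}, \cite[Chapter 15]{T}).
\begin{itemize}
\item[(P1)] If $f$ is smooth, positive and periodic in each variable, then (\ref{0v}) has a smooth, spatially periodic solution in
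  $\R^n\times[0,\infty)$ with $v(\cdot,0)=f$ and $\min f\le v\le\max f$.
\item[(P2)] A sequence of smooth solutions of (\ref{0v}) in $\R^n\times(0,\infty)$ which is locally uniformly bounded
  from above and away from zero has a subsequence converging in $C^{2,1}_{loc}(\R^n\times(0,\infty))$.
\end{itemize}
Periodic approximation now provides a solution with all the properties we need.
\begin{lem}\label{lem_v}
  Assume (\ref{init}), and let $M:=\|u_0\|_{L^\infty(\R^n)}+1$. Then (\ref{0v}) has a solution
  $v\in C^0(\R^n\times[0,\infty))\cap C^{2,1}(\R^n\times(0,\infty))$ such that $v(\cdot,0)=u_0$, $0<v\le M$,
  $\ir v(\cdot,s)\le1$ for all $s>0$, and
  \begin{equation}\label{AB}
    v_s\ge-\frac vs\qquad\mbox{in }\R^n\times(0,\infty);
  \end{equation}
  that is, $s\mapsto sv(x,s)$ is nondecreasing for each $x\in\R^n$.
\end{lem}
\begin{proof}
  For integers $k\ge2$ let $Q_k:=(-k,k)^n$, and extend
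  \[
    f_k:=\eta_{1/k}*\big(\chi_{(-k+1,k-1)^n}u_0\big)+\frac{1}{k|Q_k|}
  \]
  periodically from $Q_k$ to $\R^n$. Then $f_k$ is smooth, $0<f_k\le M$, and $f_k\to u_0$ locally uniformly.
  Let $v_k$ be the corresponding solution from (P1). Since $\frac{d}{ds}\int_{Q_k}v_k=-\int_{Q_k}|\nabla v_k|^2$, we have
  \begin{equation}\label{massk}
    \int_{Q_k}v_k(\cdot,s)\le1+\frac1k\qquad\mbox{for all }s>0.
  \end{equation}
  The periodic function $P:=\Delta v_k$ is bounded near $s=0$ and solves
  \[
    P_s=v_k\Delta P+2\nabla v_k\cdot\nabla P+P^2.
  \]
  Comparison with the solution $-\frac1s$ gives $P\ge-\frac1s$, so that $v_k$ satisfies (\ref{AB}).

  Given $x_0\in\R^n$ and $\delta>0$, choose $r>0$ and $k_0$ such that $|f_k-u_0(x_0)|\le\delta$ in $B_r(x_0)$ for $k\ge k_0$.
  For these $k$ we have
  \begin{equation}\label{barrier}
    |v_k(x,s)-u_0(x_0)|\le\delta+\frac{M}{r^2}\big(|x-x_0|^2+2nMs\big)\qquad\mbox{in }B_r(x_0)\times(0,\infty).
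  \end{equation}
  Indeed, this holds on the parabolic boundary, the linear operator $\partial_s-v_k\Delta$ annihilates $v_k-u_0(x_0)$, and
  it maps the right-hand side to $\frac{2nM}{r^2}(M-v_k)\ge0$.

  For $\delta=\frac14u_0(x_0)$, (\ref{barrier}) and the monotonicity of $sv_k$ provide $r_0>0$ and $s_0>0$ such that
  \[
    v_k(x,s)\ge\frac{u_0(x_0)}{2}\min\Big\{1,\frac{s_0}{s}\Big\}
    \qquad\mbox{for all $x\in B_{r_0}(x_0)$, $s>0$ and }k\ge k_0.
  \]
  By (P2), a subsequence converges to a positive classical solution $v\le M$ of (\ref{0v}) which satisfies (\ref{AB}).
  As (\ref{barrier}) carries over to $v$, this function extends continuously to $s=0$ with $v(\cdot,0)=u_0$.
  The mass bound follows from (\ref{massk}) and Fatou's lemma.
\end{proof}

\subsection{Mass and Dirichlet integral}
After a convolution with $\eta$, the inequality (\ref{AB}) yields an integrable majorant for $|\nabla v|^2$ which is
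locally independent of time. This replaces the analysis of the behavior at spatial infinity in \cite[Sections 2.1--2.3]{LW}.
\begin{lem}\label{lem_m}
  With $v$ as in Lemma \ref{lem_v}, let $m(s):=\ir v(\cdot,s)$ and $K(s):=\ir|\nabla v(\cdot,s)|^2$.
  Then $K$ is finite and continuous on $(0,\infty)$, and $m\in C^0([0,\infty))\cap C^1((0,\infty))$ with $m'=-K$.
\end{lem}
\begin{proof}
  We write (\ref{0v}) as $|\nabla v|^2=\frac12\Delta(v^2)-v_s$ and convolve in space to get
  \begin{equation}\label{conv}
    \eta*|\nabla v|^2=\frac12(\Delta\eta)*v^2-\eta*v_s.
  \end{equation}
  For $0<a\le s\le b$, (\ref{AB}) gives $-v_s\le\frac va$ and $v(\cdot,s)\le\frac bav(\cdot,b)$. Hence
  \[
    0\le\eta*|\nabla v(\cdot,s)|^2\le\frac ba\Big(\frac M2|\Delta\eta|+\frac\eta a\Big)*v(\cdot,b)\in L^1(\R^n).
  \]
  The function $\eta*|\nabla v|^2$ is continuous in $\R^n\times(0,\infty)$, and its spatial integral equals $K(s)$ by Tonelli's theorem.
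  Thus $K$ is finite, and it is continuous by dominated convergence.
  Next we integrate (\ref{conv}) over $(a,b)$ and then over $\R^n$.
  As $v^2\in L^1(\R^n\times(a,b))$ and $\ir\Delta\eta=0$, the result is $\int_a^bK=m(a)-m(b)$.
  Finally, $m(s)\to1=m(0)$ as $s\searrow0$ by Fatou's lemma and the bound $m\le1$.
\end{proof}

\section{Normalizing the mass. Proof of Theorem \ref{theo_ex}}\label{sect3}
It remains to divide $v$ by its mass and to change the time variable, as in \cite{LW}.
\begin{proof}[Proof of Theorem \ref{theo_ex}]
  Take $v$, $m$ and $K$ from Lemma \ref{lem_m}. The function $m$ is positive and continuous, and $m(s)\ge\frac{m(1)}{s}$
  for $s\ge1$ by (\ref{AB}). Therefore $H(s):=\int_0^sm$ is a $C^1$ diffeomorphism of $[0,\infty)$ onto itself. Define
  \[
    u(x,t):=\frac{v(x,s)}{m(s)},\qquad x\in\R^n,\ t=H(s)\ge0.
  \]
  Then $u$ is positive and of unit mass, $u(\cdot,0)=u_0$, and $L(t)=\frac{K(s)}{m^2(s)}$.
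  By Lemma \ref{lem_m}, $u$ and $L$ have the regularity required in Definition \ref{defi}, and
  \[
    u_t=\frac1m\Big(\frac{v\Delta v}{m}+\frac{Kv}{m^2}\Big)=u\Delta u+Lu.\qedhere
  \]
\end{proof}

\section{Estimates for $\E$ for arbitrary initial data}\label{sect4}
From now on, $u_0$ satisfies (\ref{init}) and $u$ is an arbitrary unit-mass solution of (\ref{0}).
For $\psi\in C_0^1(\R^n)$ and $0<a<b$, an integration by parts in (\ref{log}) shows that
\begin{equation}\label{weak}
  \ir\psi\ln\frac{u(b)}{u(a)}=\int_a^b\Big\{L(\tau)\ir\psi-\langle\nabla\psi,\nabla u(\tau)\rangle\Big\}\,d\tau.
\end{equation}

\subsection{An upper estimate}
Our first test function is $\eta_R$.
\begin{lem}\label{lem_upper}
  There is $\Gamma_1>0$, depending only on $n$, such that
  \begin{equation}\label{upper}
    \E(t)\le-\ln\Big(R^n\inf_{B_R}u_0\Big)+\Gamma_1\Big(1+\frac{t}{R^{n+2}}\Big)\qquad\mbox{for all $t>0$ and }R>0.
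  \end{equation}
\end{lem}
\begin{proof}
  Let $\Gamma_1$ be a common upper bound for $\eta$ and $|\Delta\eta|$. As $u$ has unit mass and $\ln y\le y$,
  \[
    \langle\nabla\eta_R,\nabla u(\tau)\rangle=-\ir u(\tau)\Delta\eta_R\le\frac{\Gamma_1}{R^{n+2}}
    \qquad\mbox{and}\qquad
    \ir\eta_R\ln\big(R^nu(t)\big)\le\Gamma_1.
  \]
  For $0<a<t$, (\ref{weak}) with $\psi=\eta_R$ thus gives
  \[
    \int_a^tL\le\Gamma_1-\ir\eta_R\ln\big(R^nu(a)\big)+\frac{\Gamma_1t}{R^{n+2}}.
  \]
  Since $\ln u(a)\to\ln u_0$ uniformly in $B_R$ as $a\searrow0$, this implies (\ref{upper}).
\end{proof}

\subsection{A lower estimate}
We shall use the elementary inequality $f\ln\frac fg\ge f-g$ for $f,g>0$, together with its consequence
\begin{equation}\label{gibbs}
  \ir f\ln\frac fg\ge0\qquad\mbox{for all positive $f$ and $g$ with }\ir f=\ir g=1.
\end{equation}
We also need Nash's inequality (\cite{N}): if $f\in L^1(\R^n)$ has a weak gradient in $L^2(\R^n)$, then $f\in L^2(\R^n)$ and
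\begin{equation}\label{nash}
  \|f\|^{2+\frac4n}\le C_N\|\nabla f\|^2\|f\|_{L^1(\R^n)}^{\frac4n},
\end{equation}
with $C_N$ depending only on $n$. (Splitting the Fourier transform at $|\xi|=r$ gives
$\|f\|^2\le|B_1|r^n\|f\|_{L^1(\R^n)}^2+r^{-2}\|\nabla f\|^2$ for all $r>0$, which proves both assertions.)

These facts allow us to use the solution itself as a test function.
\begin{lem}\label{lem_test}
  The identity (\ref{weak}) holds, with absolutely convergent integrals, for $\psi=u(b)$ if $0\le a<b$,
  and for $\psi=u(a)$ if $0<a<b$.
\end{lem}
\begin{proof}
  Since $\E(b)<\infty$ by Lemma \ref{lem_upper}, (\ref{weak}) extends to $a=0$ for test functions in $C_0^1(\R^n)$.
  Let $\psi$ be as in the statement, take a radially nonincreasing $\zeta\in C_0^\infty(\R^n)$ with $\zeta=1$ in $B_1$, and insert
  $\psi_k:=\zeta(\frac\cdot k)\psi$ in (\ref{weak}).
  By Nash's inequality, $\psi\in W^{1,2}(\R^n)$. Hence $\psi_k\to\psi$ in $L^1(\R^n)$ and in $W^{1,2}(\R^n)$, and the right-hand side
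  converges to the desired finite limit.
  On the left we apply monotone convergence to the positive and negative parts of the integrand. One of these has a finite
  integral in the limit, because
  \[
    u(b)\ln\frac{u(b)}{u(a)}\ge-u(a)\qquad\mbox{and}\qquad u(a)\ln\frac{u(b)}{u(a)}\le u(b),
  \]
  and therefore so does the other.
\end{proof}
The following lemma is the source of all our lower bounds. It results from (\ref{key}) on comparing $u$ with a truncation
of $u_0$.
\begin{lem}\label{lem_lower}
  There is $\Gamma_2>0$, depending only on $n$, such that for all $t>0$ and $\theta>0$,
  \begin{equation}\label{lower}
    \E(t)\ge-\ln\Big(\ir\min\{u_0,\theta\}\Big)
    -\Gamma_2\,t^{-\frac{n}{n+4}}\Big\{\ir\ln_+^2\frac{u_0}{\theta}\Big\}^{\frac{n+2}{n+4}}.
  \end{equation}
\end{lem}
\begin{proof}
  Put $Z:=\ir\min\{u_0,\theta\}$ and $w:=\ln_+\frac{u_0}{\theta}$. The function $w$ is bounded and vanishes outside a set of
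  finite measure, so that $w\in L^2(\R^n)$. Since $\min\{u_0,\theta\}=u_0e^{-w}$, we may use (\ref{gibbs}) with $f=u(\tau)$ and
  $g=\frac1Zu_0e^{-w}$ to find that
  \begin{equation}\label{l1}
    \ir u(\tau)\ln\frac{u(\tau)}{u_0}\ge-\ln Z-\langle w,u(\tau)\rangle\qquad\mbox{for all }\tau>0.
  \end{equation}
  The function $U(\tau):=\int_0^\tau u$ has mass $\tau$. As $\E$ is finite, its weak gradient $\nabla U(\tau)=\int_0^\tau\nabla u$
  is an absolutely continuous function of $\tau\in[0,t]$ with values in $L^2(\R^n)$.
  Lemma \ref{lem_test} with $a=0$, $b=\tau$ and $\psi=u(\tau)$ says that
  \[
    \E(\tau)=\ir u(\tau)\ln\frac{u(\tau)}{u_0}+\langle\nabla u(\tau),\nabla U(\tau)\rangle,
  \]
  where the last term equals $\frac12\frac{d}{d\tau}\|\nabla U(\tau)\|^2$ for a.e.~$\tau$.
  We insert (\ref{l1}) and average over $\tau\in(0,t)$. Because $\E$ is nondecreasing, the probability density
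  $\rho:=\frac1tU(t)$ satisfies
  \begin{align*}
    \E(t)&\ge-\ln Z-\langle w,\rho\rangle+\frac t2\|\nabla\rho\|^2\\
    &\ge-\ln Z-\|w\|\,\|\rho\|+\frac{t}{2C_N}\|\rho\|^{\frac{2n+4}{n}},
  \end{align*}
  by (\ref{nash}). Young's inequality with the exponents $\frac{2n+4}{n}$ and $\frac{2n+4}{n+4}$ yields $\Gamma_2>0$ such that
  \[
    \|w\|\,\|\rho\|\le\frac{t}{2C_N}\|\rho\|^{\frac{2n+4}{n}}+\Gamma_2\,t^{-\frac{n}{n+4}}\|w\|^{\frac{2n+4}{n+4}},
  \]
  and (\ref{lower}) follows.
\end{proof}

\subsection{Decay of the Dirichlet integral. Proof of Proposition \ref{prop}}
The other test function admitted by Lemma \ref{lem_test} shows that $L$ is monotone.
\begin{proof}[Proof of Proposition \ref{prop}]
  Let $0<a<b$. By Young's inequality, Lemma \ref{lem_test} and (\ref{gibbs}),
  \begin{equation}\label{mon}
    \frac12\int_a^b\big(L(\tau)-L(a)\big)\,d\tau
    \le\int_a^b\big\{L(\tau)-\langle\nabla u(a),\nabla u(\tau)\rangle\big\}\,d\tau
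    =\ir u(a)\ln\frac{u(b)}{u(a)}\le0.
  \end{equation}
  If we had $L(a_0)<L(b)$ for some $a_0\in(0,b)$, then a minimum point $a$ of the continuous function $L$ on $[a_0,b]$
  would satisfy $a<b$ and make the left-hand side of (\ref{mon}) positive. So $L$ is nonincreasing, and hence $L(t)\le\frac{\E(t)}{t}$.
  By Lemma \ref{lem_upper}, $\E$ is finite and $\limsup_{t\to\infty}\frac{\E(t)}{t}\le\Gamma_1R^{-n-2}$ for every $R>0$.
  Letting $R\to\infty$ completes the proof.
\end{proof}

\section{Algebraically decaying data. Proof of Theorem \ref{theo_alg}}\label{sect5}
For algebraic tails, both estimates are used on the length scale $t^{\frac1{n+2}}$.
\begin{proof}[Proof of Theorem \ref{theo_alg}]
  Let $R:=t^{\frac{1}{n+2}}$.

  i) \ For $t\ge1$ we have $\inf_{B_R}u_0\ge c_0(2R)^{-\gamma}$, so that by (\ref{upper}),
  \[
    \E(t)\le(\gamma-n)\ln R+\ln\frac{2^\gamma}{c_0}+2\Gamma_1.
  \]

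  ii) \ Take $\theta:=C_0R^{-\gamma}$. Since $u_0(x)\le C_0|x|^{-\gamma}$, the substitution $x=Ry$ gives
  \[
    \ir\min\{u_0,\theta\}\le c_1R^{n-\gamma}\qquad\mbox{and}\qquad\ir\ln_+^2\frac{u_0}{\theta}\le c_2R^n
  \]
  with the finite constants $c_1:=C_0\ir\min\{|y|^{-\gamma},1\}\,dy$ and $c_2:=\gamma^2\int_{B_1}\ln^2|y|\,dy$.
  As $R^{n+2}=t$, (\ref{lower}) yields
  \[
    \E(t)\ge(\gamma-n)\ln R-\ln c_1-\Gamma_2\,c_2^{\frac{n+2}{n+4}}\qquad\mbox{for all }t>0.\qedhere
  \]
\end{proof}

\section{Growth of $\E$ for rapidly decaying data}\label{sect6}
\subsection{A lower estimate in terms of level sets}
Here we can afford to lose a constant factor in (\ref{lower}), and it is enough to keep track of
\[
  \mu(\sigma):=\big|\{x\in\R^n:\ u_0(x)>e^{-\sigma}\}\big|,\qquad\sigma>0.
\]
\begin{lem}\label{lem_level}
  Let $u_0\in L^p(\R^n)$ for some $p\in(0,1)$. Then there are $\delta>0$ and $\sigma_0>0$ such that
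  \[
    \E(t)\ge\frac{1-p}{2}\,\sigma\qquad\mbox{whenever $t>0$, $\sigma\ge\sigma_0$ and }\ \sigma\mu^{\frac{n+2}{n}}(\sigma)\le\delta t.
  \]
\end{lem}
\begin{proof}
  Let $\theta:=e^{-\sigma}$ with $\sigma>\ln_+\|u_0\|_{L^\infty(\R^n)}$.
  Then $\min\{u_0,\theta\}\le\theta^{1-p}u_0^p$ and $\ir\ln_+^2\frac{u_0}{\theta}\le4\sigma^2\mu(\sigma)$, so that by (\ref{lower}),
  \[
    \E(t)\ge(1-p)\sigma-\ln\Big(\ir u_0^p\Big)
    -4\Gamma_2\,\sigma\bigg\{\frac{\sigma\mu^{\frac{n+2}{n}}(\sigma)}{t}\bigg\}^{\frac{n}{n+4}}.
  \]
  If $\sigma_0$ is large and $\delta$ is small, then each subtracted term is at most $\frac{1-p}{4}\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{theo_rapid}}
We first express $\calL$ in terms of the radius
\[
  R(\sigma):=\ell^{-\frac1n}(e^{-\sigma}),\qquad\sigma\ge0,
\]
which also occurs in the comparison argument of \cite[Section 6.2]{LW}.
By (\ref{ell}), $R$ is continuous, nondecreasing and unbounded, and $\calL(e^\sigma)=\int_0^\sigma R^{n+2}(\tau)\,d\tau$.
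For a constant $C>0$ to be chosen below, we relate $\sigma$ to $t$ by $\calL(e^\sigma)=Ct$.
Then $\sigma\to\infty$ as $t\to\infty$, and
\begin{equation}\label{ts}
  \frac\sigma2R^{n+2}\Big(\frac\sigma2\Big)\le Ct\le\sigma R^{n+2}(\sigma)
\end{equation}
as well as
\begin{equation}\label{target}
  \ln\big((\calL^{-1})'(Ct)\big)=-\ln\calL'(e^\sigma)=\sigma-(n+2)\ln R(\sigma).
\end{equation}
\begin{proof}[Proof of Theorem \ref{theo_rapid}]
  i) \ Fix $R_\star>0$ such that (\ref{below}) holds for $|x|\ge R_\star$, and let $\sigma$ be large.
  If $R_\star\le|x|\le R(\sigma)$, then $|x|^{-n}\ge\ell(e^{-\sigma})$ and hence $u_0(x)\ge e^{-q\sigma}$.
  The same bound holds in $B_{R_\star}$, as $u_0$ is positive and continuous.
  We choose $C:=\frac{2\Gamma_1}{1-q}$ and use (\ref{upper}) with $R=R(\sigma)\ge1$. In view of (\ref{ts}), this gives
  \[
    \E(t)\le q\sigma+\Gamma_1+\frac{\Gamma_1}{C}\sigma=\frac{1+q}{2}\sigma+\Gamma_1.
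  \]
  By (\ref{slow}),
  \[
    (\ln R)'(\sigma)=\frac{e^{-\sigma}\ell'(e^{-\sigma})}{n\,\ell(e^{-\sigma})}\to0\qquad\mbox{as }\sigma\to\infty,
  \]
  so that $\ln R(\sigma)=o(\sigma)$. Since $q<1$, we conclude that $\E(t)\le\sigma-(n+2)\ln R(\sigma)$ for all large $t$,
  which by (\ref{target}) is the claim.

  ii) \ Put $N:=\frac{2}{1-p}$. Condition (\ref{doubling}) means that $R^n(2\sigma)\le AR^n(\sigma)$ for large $\sigma$.
  Finitely many iterations provide $c_1>0$ such that $R(N\sigma)\le c_1R(\frac\sigma2)$ for large $\sigma$.
  Moreover, $\mu(N\sigma)\le R^n(N\sigma)\ir\ell(u_0)$ by Chebyshev's inequality.
  With some $c_2>0$ independent of $C$, we therefore have
  \[
    N\sigma\,\mu^{\frac{n+2}{n}}(N\sigma)\le c_2\,\frac\sigma2R^{n+2}\Big(\frac\sigma2\Big)\le c_2Ct
  \]
  for large $\sigma$, where (\ref{ts}) was used. We choose $C:=\frac{\delta}{c_2}$ with $\delta$ from Lemma \ref{lem_level},
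  and apply that lemma with $N\sigma$ in place of $\sigma$. For all large $t$, it yields
  \[
    \E(t)\ge\sigma\ge\sigma-(n+2)\ln R(\sigma),
  \]
  and the claim again follows from (\ref{target}).
\end{proof}

\subsection{Examples. Proof of Corollary \ref{cor}}
For explicit tails, it is both quicker and more accurate to apply Lemmata \ref{lem_upper} and \ref{lem_level} directly.
\begin{proof}[Proof of Corollary \ref{cor}]
  i) \ After diminishing $c_0$, the hypothesis holds in all of $\R^n$. Then (\ref{upper}) gives
  \[
    \E(t)\le V(R)-\ln c_0+\Gamma_1\big(1+tR^{-n-2}\big)\qquad\mbox{for all $t>0$ and }R\ge1.
  \]
  We take $R:=t^{\frac{1}{n+2+\beta}}$ in case (a), and $R:=(\frac12\ln t)^{\frac1\beta}$ in case (b), where then $V(R)=\alpha\sqrt t$.
  In both cases the right-hand side is $O(\Phi(t))$ as $t\to\infty$.

  ii) \ We have $u_0\in L^{\frac12}(\R^n)$, and $u_0(x)>e^{-\sigma}$ implies $V(|x|)<\sigma+\ln C_0$.
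  Hence there is $c_1>0$ such that for large $\sigma$,
  \[
    \mu^{\frac{n+2}{n}}(\sigma)\le c_1\sigma^{\frac{n+2}{\beta}}\ \mbox{ in case (a)},\qquad
    \mu^{\frac{n+2}{n}}(\sigma)\le c_1(\ln\sigma)^{\frac{n+2}{\beta}}\ \mbox{ in case (b)}.
  \]
  Take $\delta$ from Lemma \ref{lem_level} for $p=\frac12$, and let $\kappa:=\min\{1,\frac{\delta}{c_1}\}$ and $\sigma:=\kappa\Phi(t)$.
  For large $t$ we have $\sigma\le t$, and thus in both cases $\sigma\mu^{\frac{n+2}{n}}(\sigma)\le c_1\kappa t\le\delta t$.
  Consequently, $\E(t)\ge\frac\kappa4\Phi(t)$ for all large $t$.
\end{proof}

\end{document}
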